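# Hard edge universality for Muttalib–Borodin ensembles by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of hard edge universality for the Muttalib–Borodin kernel. At negative arguments the polynomial part of the kernel is a ratio of partition functions, and the FKG inequality makes this ratio monotone in the weight. The law of large numbers then suffices to squeeze any ensemble between two explicit Jacobi ensembles. No Riemann–Hilbert problem is used. The proof covers all $\theta>0$, and the external field need not be analytic or one-cut regular.

## 1. Introduction

Fix $\theta>0$ and $\alpha>-1$, and put
$$\gamma=\frac{\theta}{1+\theta},\qquad p=\frac1\gamma=1+\frac1\theta,\qquad \Delta(x,y)=|x-y|\,|x^\theta-y^\theta|.$$
For a weight $w\ge0$ on $(0,\infty)$, let $\mathbb P_n[w]$ be the probability measure on $\{0<x_1<\dots<x_n\}$ with density
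$$\frac1{Z_n[w]}\prod_{i<j}\Delta(x_i,x_j)\prod_j w(x_j).$$
We set $Z_0[w]=1$. The Muttalib–Borodin ensemble in the external field $V$ is $\mathbb P_n[w_n]$, where $w_n(x)=x^\alpha e^{-nV(x)}$. Its correlation kernel is
$$K_n(x,y)=w_n(y)\sum_{j=0}^{n-1}P_j(x)Q_j(y^\theta),$$
where $P_j,Q_j$ are polynomials of degree $j$ with $\int P_i(t)Q_j(t^\theta)w_n(t)\,dt=\delta_{ij}$. Borodin's hard edge kernel is
$$\mathbb K(x,y)=\theta y^\alpha\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(tx)\,J_{\alpha+1,\theta}\big((ty)^\theta\big)\,t^\alpha dt,\qquad J_{a,b}(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(a+bj)}.$$

### Previous results

Borodin [2] obtained $\mathbb K$ for the Laguerre and Jacobi weights. For real analytic, one-cut regular $V$, universality was proved by Kuijlaars and Molag [11] for $\theta=1/2$ and by Molag [13] for $\theta=1/r$, $r\in\mathbb N$. They use steepest descent for an $(r+1)\times(r+1)$ Riemann–Hilbert problem.

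Wang and Zhang [15] treated integer $\theta$ with vector Riemann–Hilbert problems. Wang [14] extended that method to all $\theta>0$ by constructing operator-valued local parametrices. His is the most general result I know of. It assumes that $V$ is real analytic and one-cut regular, and its kernel limit is stated under the condition $xV''+V'>0$. Whether analyticity can be relaxed is asked in [13, §1.2].

### The result

Let $I$ be $[0,\infty)$ or a compact interval $[0,T]$, and set $w_n=0$ outside $I$. Adding a constant to $V$ does not change $K_n$, so we take $V(0)=0$. Call a continuous function $V:I\to\mathbb R$ **admissible with constant $A>0$** if the following hold.

* **(A1)** $|V(s)-V(t)|\le C(|s-t|+|s^\theta-t^\theta|)$ for some $C$ and all $s,t$ near $0$.
* **(A2)** The ensemble exists for all large $n$, that is, $\int_I x^{\alpha+(1+\theta)(n-1)}e^{-nV(x)}dx<\infty$.
* **(A3)** There are an absolutely continuous, compactly supported probability measure $\mu$ on $I$ and a constant $\ell$ such that
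$$\int\log\Delta(x,s)\,d\mu(s)\le V(x)+\ell\quad\text{on }I,\qquad\text{with equality on }\operatorname{supp}\mu .$$
* **(A4)** $\mu([0,t])\sim At^\gamma$ as $t\downarrow0$.

Condition (A3) is the Euler–Lagrange characterization of the equilibrium measure $\mu$ (see [5]).

**Theorem.** *Let $V$ be admissible with constant $A$, and put*
$$s_n=\theta\left(\frac{\pi A\,n}{(1+\theta)\sin\pi\gamma}\right)^{p}.\tag{1}$$
*Then, uniformly for $x,y$ in compact subsets of $(0,\infty)$,*
$$\lim_{n\to\infty}\frac1{s_n}K_n\Big(\frac x{s_n},\frac y{s_n}\Big)=\mathbb K(x,y).$$

This contains the main theorem of [13]. Suppose $\theta=1/r$ and $V$ is real analytic on $[0,\infty)$ and one-cut $\theta$-regular. Then (A1) is immediate, and (A2) is the standing growth assumption. By the definition of regularity, the equilibrium measure satisfies (A3) and has a density $\sim c_0s^{-1/(1+\theta)}$ at $0$. So (A4) holds with $A=(r+1)c_0$, and we obtain the following.

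**Corollary** (Molag's theorem). *For such $V$, let $c=\pi c_0/\sin\frac\pi{r+1}$ and $c_*=r^{r/(r+1)}c$. Then, uniformly on compact subsets of $(0,\infty)^2$,*
$$\lim_{n\to\infty}\frac1{(c_*n)^{r+1}}K_n\Big(\frac x{(c_*n)^{r+1}},\frac y{(c_*n)^{r+1}}\Big)=\mathbb K(x,y).$$
*Equivalently, with $c$ in place of $c_*$ the limit is $r^r\,\mathbb K(r^rx,r^ry)$.*

**Remark on the constant.** The arXiv versions of [11, 13] print the constant $c$ together with the limit $\mathbb K(x,y)$. For $r\ge2$ this omits the dilation by $r^r$. For example, if $r=2$ and $V(x)=x$, then $c_0=\sqrt3/(2^{5/3}\pi)$ by [11, Proposition 2.5], so $(cn)^3=n^3/4$. Borodin's scale, quoted in both papers, is $n^3=(c_*n)^3$. The scale (1) agrees with [2] and with [14, Theorem 1.3].

### What is new

The main novelty is the proof, in Sections 3 and 4. It also removes analyticity, the one-cut condition, the soft edge condition and the strict variational inequality. Unlike steepest descent, it gives no rate of convergence.

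The idea is to condition on all but the lowest $\varepsilon n$ particles. For small $\varepsilon$, the force on those lowest particles comes mainly from the frozen particles nearby, and $V$ is negligible in comparison. So an ensemble with a larger constant $A$ pushes them harder towards $0$. The FKG inequality turns this into an inequality between kernels.

Comparing Christoffel functions with those of a classical weight is Lubinsky's approach to universality for orthogonal polynomials [12]. It relies on an extremal property that the biorthogonal kernel lacks, and Lemma 4 is our substitute. Conditioning on outer particles is familiar from the work of Bourgade, Erdős and Yau [3]. That ordered Wishart eigenvalues satisfy the FKG condition is classical [10].

Apart from textbook analysis and classical determinant and integral formulas, we use only the following result.

**FKG inequality** ([7]; for densities, [10, §4]). *Let $f$ be a probability density on $(0,\infty)^m$ with $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Let $\Phi$ and $H$ be bounded, with $\Phi$ nondecreasing and $H$ nonincreasing in each coordinate. Then $\mathbb E[\Phi H]\le\mathbb E\Phi\;\mathbb EH$.*

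## 2. Three standard facts

Our basic object is
$$F_n[w](u,v)=\frac{Z_{n-1}[gw]}{Z_n[w]},\qquad g(t)=g_{u,v}(t)=(t+u)(t^\theta+v).$$
It is a polynomial in $(u,v)$ with nonnegative coefficients and a positive constant term.

**Lemma 1.** *Let $G=\big(\int t^{a+\theta b}w(t)\,dt\big)_{0\le a,b<n}$. Then $F_n[w](u,v)=\sum_{a,b}(G^{-1})_{ba}(-u)^a(-v)^b$. Moreover,*
$$K_n(x,y)=w_n(y)\,F_n[w_n](-x,-y^\theta).$$

*Proof.* For bases $(e_a)$ and $(f_b)$ of the polynomials of degree less than $n$, put $B_{ab}=\int e_a(t)f_b(t^\theta)w(t)\,dt$. The sum $\sum_{a,b}(B^{-1})_{ba}e_a(-u)f_b(-v)$ does not depend on the bases. The monomials give the sum in the statement, and the biorthogonal polynomials give $\sum_jP_j(-u)Q_j(-v)$.

Now take $e_0=f_0=1$, and $e_a(t)=(t+u)t^{a-1}$, $f_b(t)=(t+v)t^{b-1}$ for $a,b\ge1$. The sum becomes $(B^{-1})_{00}=\det(B_{ab})_{a,b\ge1}/\det B$. By Andréief's identity this is $Z_{n-1}[gw]/Z_n[w]$. ∎

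The next two lemmas are essentially known. We prove them in Sections 5 and 6 to keep the paper self-contained.

**Lemma 2** (law of large numbers). *Let $V$ be admissible and $u_n,v_n\in[0,1]$. Under $\mathbb P_n[w_n]$, and also under $\mathbb P_{n-1}[g_{u_n,v_n}w_n]$, the empirical distribution function converges to $t\mapsto\mu([0,t])$ uniformly, in probability.*

Put $z_a=(\alpha+1+a)/\theta$ and $z'_b=\alpha+1+\theta b$, and define the entire function
$$F(u,v)=\theta\sum_{a,b\ge0}\frac{u^av^b}{a!\,b!\,\Gamma(z_a)\,\Gamma(z_b')\,(\alpha+1+a+\theta b)}.\tag{2}$$
Termwise integration shows that $\mathbb K(x,y)=y^\alpha F(-x,-y^\theta)$.

**Lemma 3** (Jacobi ensemble). *The field $V=0$ on $[0,T]$ is admissible, and its scale (1) is $s_n=n^p/T$. For this field and all $u,v\ge0$,*
$$s_n^{-\alpha-1}F_n[w_n]\big(u/s_n,\;v/s_n^\theta\big)\longrightarrow F(u,v).\tag{3}$$

We will show that (3) holds for every admissible field.

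## 3. Monotonicity and conditioning

In this section $u,v\ge0$ are fixed and omitted from the notation.

**Lemma 4** (monotonicity). *Let $w$ be an integrable weight with bounded support. Let $h:(0,\infty)\to[0,1]$ be nonincreasing, with $\int hw>0$. Then $F_k[hw]\ge F_k[w]$ for all $k\ge1$.*

*Proof.* For $a\le a'$ and $b\le b'$ we have
$$(b-a)_+(b'-a')_+\ge(b'-a)_+(b-a')_+ .$$
Indeed, the right side vanishes unless $a'<b$, and in that case the difference of the two sides is $(a'-a)(b'-b)$. The density of $\mathbb P_{k-1}[gw]$ on $(0,\infty)^{k-1}$ is a product of one-variable factors and of the factors $(x_j-x_i)_+$ and $(x_j^\theta-x_i^\theta)_+$ for $i<j$. It therefore satisfies the FKG condition. Write $\mathbb E$ for its expectation, and put
$$\Phi(x)=\int_0^\infty w(t)\prod_{j=1}^{k-1}\frac{(x_j-t)_+}{x_j+u}\cdot\frac{(x_j^\theta-t^\theta)_+}{x_j^\theta+v}\,dt,\qquad H(x)=\prod_{j=1}^{k-1}h(x_j).$$
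Both functions are bounded, $\Phi$ is nondecreasing, and $H$ is nonincreasing.

Calling the smallest of $k$ particles $t$, we see that $Z_k[w]=Z_{k-1}[gw]\,\mathbb E\Phi$. In the same way, since $h(t)\le1$, we have $Z_k[hw]\le Z_{k-1}[gw]\,\mathbb E[\Phi H]$. Also $Z_{k-1}[ghw]=Z_{k-1}[gw]\,\mathbb EH$. Hence, by FKG,
$$\frac1{F_k[hw]}\le\frac{\mathbb E[\Phi H]}{\mathbb EH}\le\mathbb E\Phi=\frac1{F_k[w]}.\qquad∎$$

Let $1\le k<n$, and let $w$ be positive near $0$. Under either $\mathbb P_n[w]$ or $\mathbb P_{n-1}[gw]$, denote the $n-k$ largest particles by $\xi=(\xi_{k+1}<\dots<\xi_n)$. Put
$$w^\xi(t)=w(t)\prod_{j>k}\Big(1-\frac t{\xi_j}\Big)_+\Big(1-\frac{t^\theta}{\xi_j^\theta}\Big)_+ .$$

**Lemma 5** (conditioning). *For every Borel set $\mathcal G$,*
$$F_n[w]\cdot\mathbb P_{n-1}[gw](\xi\in\mathcal G)=\int_{\{\xi\in\mathcal G\}}F_k[w^\xi]\,\prod_{j>k}\Big(1+\frac u{\xi_j}\Big)\Big(1+\frac v{\xi_j^\theta}\Big)\,d\mathbb P_n[w].$$

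*Proof.* Let $D=\prod_{k<i<j}\Delta(\xi_i,\xi_j)\prod_{j>k}w(\xi_j)$ and $\Pi=\prod_{j>k}\xi_j^{1+\theta}$. Integrate out the lower particles. The densities of $\xi$ under $\mathbb P_n[w]$ and $\mathbb P_{n-1}[gw]$ are, respectively,
$$\frac{D\,\Pi^k\,Z_k[w^\xi]}{Z_n[w]}\qquad\text{and}\qquad\frac{D\,\Pi^{k-1}\,Z_{k-1}[gw^\xi]\,\prod_{j>k}g(\xi_j)}{Z_{n-1}[gw]}.$$
The second equals the first multiplied by $\dfrac{F_k[w^\xi]}{F_n[w]}\cdot\dfrac{\prod_{j>k}g(\xi_j)}\Pi$. ∎

## 4. Comparison, and proof of the theorem

**Proposition 6.** *Let $V$ and $\tilde V$ be admissible, possibly on different intervals, with constants $A>\tilde A$ and weights $w_n,\tilde w_n$. If $u_n,v_n\ge0$ and $n(u_n+v_n)\to0$, then*
$$\liminf_{n\to\infty}\frac{F_n[w_n](u_n,v_n)}{F_n[\tilde w_n](u_n,v_n)}\ge1 .$$

*Proof.* Throughout, $g$, $F_k$ and $F_n$ are taken at $(u_n,v_n)$.

**Step 1: separating the frozen particles.** Choose $A>A_1>A_2>\tilde A$, and set
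$$a_j=\Big(\frac j{A_1n}\Big)^p<b_j=\Big(\frac j{A_2n}\Big)^p .$$
By (A4) and (A1) there are $\eta>0$ and $C$ such that
$$\tilde\mu\big([0,(\tau/A_2)^p]\big)<\tau<\mu\big([0,(\tau/A_1)^p]\big)\qquad\text{for }0<\tau\le\eta,\tag{4}$$
and such that $V-\tilde V$ is defined and absolutely continuous on $[0,(\eta/A_1)^p]$, with
$$|V'(t)-\tilde V'(t)|\le C(1+\theta t^{\theta-1})\quad\text{almost everywhere there.}\tag{5}$$

Let $\varepsilon\in(0,\eta)$ be a constant, to be fixed in Step 2. Put $k=\lfloor\varepsilon n\rfloor$ and $m=\lfloor\eta n\rfloor$, and define two sets of increasing vectors:
$$\mathcal G=\{\xi:\ \xi_j\le a_j\text{ for }k<j\le m\},\qquad\tilde{\mathcal G}=\{\xi:\ \xi_j\ge b_j\text{ for }k<j\le m\}.$$
By continuity, both gaps in (4) are bounded away from zero for $\tau\in[\varepsilon,\eta]$. Taking $\tau=j/n$, Lemma 2 gives
$$\mathbb P_n[w_n](\xi\in\mathcal G)\to1,\qquad\mathbb P_{n-1}[g\tilde w_n](\xi\in\tilde{\mathcal G})\to1.\tag{6}$$

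**Step 2: comparing the conditional weights.** We claim that, for a suitable $\varepsilon$ and all large $n$,
$$F_k[w_n^x]\ge F_k[\tilde w_n^y]\qquad\text{for all }x\in\mathcal G,\ y\in\tilde{\mathcal G}.\tag{7}$$
Note that $x_{k+1}<y_{k+1}$. Let $h=w_n^x/\tilde w_n^y$ on $(0,x_{k+1})$, and let $h=0$ on $[x_{k+1},\infty)$. Then $w_n^x=h\tilde w_n^y$ and $h(0+)=1$. By Lemma 4, it suffices to show that $h$ is nonincreasing.

For almost every $t\in(0,x_{k+1})$,
$$-(\log h)'(t)=n\big(V'(t)-\tilde V'(t)\big)+S_1(t)+\theta t^{\theta-1}S_\theta(t),\tag{8}$$
where
$$S_\sigma(t)=\sum_{j>k}\Big(\frac1{x_j^\sigma-t^\sigma}-\frac1{y_j^\sigma-t^\sigma}\Big),\qquad\sigma\in\{1,\theta\}.$$
For $k<j\le m$ we have $t<x_j\le a_j<b_j\le y_j$, so the $j$th term is at least
$$\frac{b_j^\sigma-a_j^\sigma}{(a_j^\sigma-t^\sigma)(b_j^\sigma-t^\sigma)}\ge a_j^{-\sigma}-b_j^{-\sigma}.$$
For $j>m$ we have $y_j\ge b_m$ and $t<a_m$, so the $j$th term is at least $-1/(b_m^\sigma-a_m^\sigma)$. Therefore
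$$\frac{S_\sigma(t)}n\ge\frac1n\sum_{k<j\le m}\big(a_j^{-\sigma}-b_j^{-\sigma}\big)-\frac1{b_m^\sigma-a_m^\sigma}.$$
The right side does not depend on $t$, $x$ or $y$. As $n\to\infty$ it tends to
$$\big(A_1^{p\sigma}-A_2^{p\sigma}\big)\int_\varepsilon^\eta\frac{d\tau}{\tau^{p\sigma}}-\frac{\eta^{-p\sigma}}{A_2^{-p\sigma}-A_1^{-p\sigma}}.$$
The exponent $p\sigma$ equals $1+1/\theta$ or $1+\theta$, so the integral diverges as $\varepsilon\downarrow0$. Fix $\varepsilon$ so that this limit exceeds $C$ for both values of $\sigma$. By (5), the expression (8) is then nonnegative for all large $n$. This proves (7).

**Step 3: averaging.** Let $\Lambda_n=\inf_{x\in\mathcal G}F_k[w_n^x]$. Lemma 5 and (7) give
$$F_n[w_n]\ge\Lambda_n\,\mathbb P_n[w_n](\xi\in\mathcal G)$$
and
$$F_n[\tilde w_n]\cdot\mathbb P_{n-1}[g\tilde w_n](\xi\in\tilde{\mathcal G})\le\Lambda_n\exp\Big(\frac{nu_n}{b_{k+1}}+\frac{nv_n}{b_{k+1}^\theta}\Big).$$
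The exponential tends to $1$, because $b_{k+1}\ge(\varepsilon/A_2)^p$. Together with (6), this proves the proposition. ∎

**Proof of the Theorem.** Let $\hat F_n(u,v)$ denote the left side of (3) for the field $V$. Fix $u,v\ge0$, and put $u_n=u/s_n$ and $v_n=v/s_n^\theta$. Then $n(u_n+v_n)\to0$, because $p>1$ and $p\theta>1$.

For $\lambda>0$, choose the constant $T$ so that $n^p/T=\lambda s_n$. By Lemma 3 and (1), the zero field on $[0,T]$ is admissible with constant $\lambda^\gamma A$, and
$$s_n^{-\alpha-1}F_n\big[t^\alpha\mathbf 1_{[0,T]}\big](u_n,v_n)\to\lambda^{\alpha+1}F(\lambda u,\lambda^\theta v).$$
Apply Proposition 6 once in each direction. For $\lambda_-<1<\lambda_+$ we obtain
$$\lambda_-^{\alpha+1}F(\lambda_-u,\lambda_-^\theta v)\le\liminf\hat F_n(u,v)\le\limsup\hat F_n(u,v)\le\lambda_+^{\alpha+1}F(\lambda_+u,\lambda_+^\theta v).$$
Letting $\lambda_\pm\to1$ shows that $\hat F_n\to F$ pointwise on $[0,\infty)^2$.

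The polynomials $\hat F_n$ have nonnegative coefficients, so $|\hat F_n(u,v)|\le\hat F_n(M,M)$ for complex $u,v$ with $|u|,|v|\le M$. By Montel's theorem they form a normal family on $\mathbb C^2$. Every limit point is entire and agrees with $F$ on $[0,\infty)^2$, so it equals $F$. Thus $\hat F_n\to F$ locally uniformly on $\mathbb C^2$.

Finally, Lemma 1 gives
$$\frac1{s_n}K_n\Big(\frac x{s_n},\frac y{s_n}\Big)=y^\alpha e^{-nV(y/s_n)}\hat F_n(-x,-y^\theta).$$
By (A1), $nV(y/s_n)=O(n/s_n+n/s_n^\theta)\to0$ uniformly for bounded $y$. The limit is therefore $y^\alpha F(-x,-y^\theta)=\mathbb K(x,y)$. ∎

## 5. Proof of Lemma 2

This is the usual energy argument (compare [1], and [4, 6] for these ensembles). We compactify the half-line, so that no growth condition beyond (A2) is needed.

Put $f_\sigma(x)=x^\sigma/(1+x^\sigma)$ and $\omega(x)=(1+x)(1+x^\theta)$. For $0\le\delta\le1$, put
$$L_\delta(x,y)=\tfrac12\log\big((f_1(x)-f_1(y))^2+\delta^2\big)+\tfrac12\log\big((f_\theta(x)-f_\theta(y))^2+\delta^2\big)$$
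and $U_\delta(x)=\int L_\delta(x,s)\,d\mu(s)$. Then $L_0(x,y)=\log\frac{\Delta(x,y)}{\omega(x)\omega(y)}\le0$.

Let $W=V-\log\omega+\ell-\int\log\omega\,d\mu$. Condition (A3) says that $U_0\le W$ on $I$, with equality on $\operatorname{supp}\mu$. In particular, $\mathcal E:=\iint L_0\,d\mu\,d\mu=\int W\,d\mu$ is finite.

Forget the ordering of the particles. Both ensembles then have a density on $I^N$ proportional to
$$\Psi(x)=\exp\Big(\sum_{i<j}L_0(x_i,x_j)-n\sum_iW(x_i)\Big)\prod_i\rho_n(x_i).$$
Here either $N=n$ and $\rho_n=x^\alpha/\omega$, or $N=n-1$ and $\rho_n=x^\alpha g_{u_n,v_n}/\omega^2$. In both cases
$$\rho_-:=x^{\alpha+1+\theta}/\omega^2\ \le\ \rho_n\ \le\ \rho_+:=x^\alpha/\omega.$$
By (A2), $\int_I\rho_+e^{-n_0W}dx<\infty$ for some $n_0$.

*Lower bound.* For large $M$, let $\mu^M$ be $\mu$ conditioned on the set $\{d\mu/dx\le M\rho_-\}$. Then $\rho_n\,dx\ge c_M\,d\mu^M$ for a constant $c_M>0$. Jensen's inequality gives
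$$\log\int\Psi\ge N\log c_M+\binom N2\iint L_0\,d\mu^Md\mu^M-nN\int W\,d\mu^M .$$
Divide by $n^2$, let $n\to\infty$, and then let $M\to\infty$ using dominated convergence. This yields
$$\int\Psi\ge\exp\big(-\tfrac12n^2\mathcal E-o(n^2)\big).\tag{9}$$

*Upper bound.* Let $\mu_N$ be the empirical measure, and put
$$\mathcal D(\mu_N)=\int_0^\infty\Big|\int e^{i\tau f_1}\,d(\mu_N-\mu)\Big|^2e^{-\tau}\,\frac{d\tau}\tau .$$
The formula $\frac12\log(1+s^2/\delta^2)=\int_0^\infty(1-\cos s\tau)e^{-\delta\tau}\,d\tau/\tau$ shows that
$$\iint L_\delta\,d(\mu_N-\mu)\,d(\mu_N-\mu)\le-\mathcal D(\mu_N)\qquad\text{for }0<\delta\le1.$$
Expand the left side, and use $L_0\le L_\delta$ and $L_\delta(x,x)=2\log\delta$. This gives
$$\sum_{i<j}L_0(x_i,x_j)\le-\frac{N^2}2\big(\mathcal D(\mu_N)+\mathcal E\big)+N\sum_iU_\delta(x_i)-N\log\delta .$$

Fix $\kappa>0$. For $\delta>0$ the functions $U_\delta$ are bounded and continuous. They decrease to $U_0\le W$ as $\delta\downarrow0$, and the convergence is uniform for $x\ge1+\max\operatorname{supp}\mu$. By Dini's theorem, applied to $(U_\delta-W)_+$ on the remaining compact interval, we can fix $\delta$ with $U_\delta\le W+\kappa$ on $I$. Then $NU_\delta-nW\le n\kappa+O(1)-n_0W$, and so
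$$\Psi(x)\le\exp\Big(-\frac{N^2}2\big(\mathcal D(\mu_N)+\mathcal E\big)+\kappa n^2+O(n)\Big)\prod_i\rho_+(x_i)e^{-n_0W(x_i)}.$$
Integrating and using (9), we get $\mathbb P(\mathcal D(\mu_N)\ge4\kappa)\le e^{-\kappa n^2+o(n^2)}$. Hence $\mathcal D(\mu_N)\to0$ in probability.

It remains to note what $\mathcal D(\nu_j)\to0$ implies for probability measures $\nu_j$. By Fatou's lemma, every weak limit point of the images $(f_1)_*\nu_j$ on $[0,1]$ has the same Fourier transform as $(f_1)_*\mu$. So $(f_1)_*\nu_j\to(f_1)_*\mu$ weakly. Since $\mu$ has no atoms, the distribution functions converge uniformly. ∎

## 6. Proof of Lemma 3

By scaling, each assertion needs to be checked for only one value of $T$.

### The limit (3)

This is Borodin's computation [2]. Take $T=1$. Then $G_{ab}=1/(\alpha+1+a+\theta b)$ is a Cauchy matrix, and Cauchy's determinant formula gives
$$(G^{-1})_{ba}=\frac{(-1)^{a+b}\,\theta}{\alpha+1+a+\theta b}\cdot\frac{\Gamma(n+z_a)}{a!\,\Gamma(z_a)\Gamma(n-a)}\cdot\frac{\Gamma(n+z'_b)}{b!\,\Gamma(z'_b)\Gamma(n-b)}.$$
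Note that $a+z_a+b+z_b'=p(\alpha+1+a+\theta b)$. By Lemma 1, the left side of (3) with $s_n=n^p$ is therefore the series (2), restricted to $a,b<n$, with each term multiplied by $c_n(a,z_a)\,c_n(b,z'_b)$. Here
$$c_n(a,z)=\frac{\Gamma(n+z)}{\Gamma(n-a)\,n^{a+z}}.$$
For fixed $a$ and $z$, this tends to $1$. Moreover $\Gamma(n)/\Gamma(n-a)\le n^a$ and $\Gamma(n+z)/\Gamma(n)\le(n+z)^z$, so $c_n(a,z)\le(1+z/n)^z$. For $a,b<n$ the multiplier is thus at most $C^{z_a+z'_b}$, with $C$ independent of $n$. Since (2) is entire, dominated convergence gives (3).

### The equilibrium measure

The limiting measure of the Jacobi ensemble was found by Forrester and Wang [8]. The function $X$ below also appears in Kanter's representation of stable laws [9]. Take $T=(1+\theta)^p/\theta$, and put
$$X(\varphi)=\left(\frac{\sin\varphi}{\sin^\gamma(\gamma\varphi)\,\sin^{1-\gamma}((1-\gamma)\varphi)}\right)^p,\qquad0<\varphi<\pi .$$
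The function $\psi(t)=t\cot t$ is strictly decreasing on $(0,\pi)$, so
$$\gamma\varphi\,X'(\varphi)/X(\varphi)=\psi(\varphi)-\gamma\psi(\gamma\varphi)-(1-\gamma)\psi((1-\gamma)\varphi)<0.$$
Thus $X$ decreases from $T$ to $0$. Let $\nu$ be the image of $d\varphi/\pi$ under $X$.

The function $X$ has a nondegenerate maximum at $0$, and $X^\gamma$ has a simple zero at $\pi$ with slope $-1/\sin\pi\gamma$. So $\nu$ has a continuous density on $(0,T)$, with power singularities of exponent $\gamma-1$ at $0$ and $-1/2$ at $T$. Consequently $U(x)=\int\log\Delta(x,s)\,d\nu(s)$ is continuous on $[0,\infty)$. Also
$$\nu([0,t])\sim\frac{\sin\pi\gamma}\pi\,t^\gamma .$$
With this value of $A$, formula (1) gives $s_n=n^p/T$, as claimed. Conditions (A1) and (A2) are trivial. It remains to show that $U$ is constant on $[0,T]$.

We first claim that
$$M(z):=\int s^z\,d\nu(s)=\frac{\Gamma(1+pz)}{\Gamma(1+z)\Gamma(1+z/\theta)},\qquad\operatorname{Re}z>-\gamma.\tag{10}$$
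By analyticity it suffices to consider $z>0$. Cauchy's beta integral states that
$$\frac1{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}\zeta^{-z/\theta}(1-\zeta)^{-z}\,\frac{d\zeta}\zeta=\frac{\Gamma(pz)}{\Gamma(z)\Gamma(1+z/\theta)},$$
and this is $\gamma$ times the right side of (10). The integrand is $O(|\zeta|^{-1-pz})$ at infinity, so we may deform the line into the curve
$$\zeta=e^{i\gamma\varphi}\,\frac{\sin((1-\gamma)\varphi)}{\sin\varphi},\qquad1-\zeta=e^{-i(1-\gamma)\varphi}\,\frac{\sin(\gamma\varphi)}{\sin\varphi},\qquad-\pi<\varphi<\pi .$$
On this curve $\zeta^{-z/\theta}(1-\zeta)^{-z}=X(|\varphi|)^z$ and $d\zeta/\zeta=i\gamma\,d\varphi+d\log|\zeta|$. The last term contributes nothing, by symmetry. So the integral equals $\gamma M(z)$, which proves (10).

Next,
$$U(x)-U(0)=\int\big(\log|1-x/s|+\log|1-(x/s)^\theta|\big)\,d\nu(s).$$
Recall that $\int_0^\infty\log|1-t|\,t^{-z-1}dt=\frac\pi z\cot\pi z$ for $0<\operatorname{Re}z<1$. Since $\gamma<\min(1,\theta)$, Fubini's theorem applies for $0<\operatorname{Re}z<\gamma$ and gives
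$$\int_0^\infty\big(U(x)-U(0)\big)x^{-z-1}dx=M(-z)\,\frac\pi z\Big(\cot\pi z+\cot\frac{\pi z}\theta\Big)=\frac{1+\theta}{z^2M(z)}.$$
The last equality follows from (10) and $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$.

The right side is analytic in $\operatorname{Re}z>0$. By Stirling's formula it is $O(T^{-\operatorname{Re}z}|z|^{-3/2})$ in $\operatorname{Re}z\ge\gamma/2$. Mellin inversion gives
$$U(x)-U(0)=\frac1{2\pi i}\int_{\gamma/2-i\infty}^{\gamma/2+i\infty}\frac{(1+\theta)\,x^z}{z^2M(z)}\,dz .$$
For $0<x\le T$ we close the contour to the right and obtain $0$. Hence (A3) holds. ∎
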